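# Sums-differences counterexamples from lattice points in a ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lemm's theorem that the sums-differences exponent for the slopes $0,1,\infty$ exceeds $1.77898$. We take the lattice points in a Euclidean ball and thin them at random. The proof uses no entropy and no numerical optimisation, and it gives the stronger bound $\log_4 12=1.7924\ldots$. For the slopes $0,1,2,\infty$ the same method gives $\log_{10}50=1.6989\ldots$.

## 1. Introduction

Write $\pi_r(x,y)=x+ry$ and $\pi_\infty(x,y)=y$. Let $R$ be $\{0,1,\infty\}$ or $\{0,1,2,\infty\}$, and define

$$
\sigma(R)=\sup_G\ \frac{\log|G|}{\max_{r\in R}\log|\pi_r(G)|}.
$$

The supremum is over finite sets $G\subset\mathbb R^2$ with $|G|\ge2$ on which $\pi_{-1}(x,y)=x-y$ is injective. Since $|\pi_r(G)|\le|G|\le|\pi_0(G)|\,|\pi_\infty(G)|$, we have $1\le\sigma(R)\le2$. Bourgain [1] introduced the problem of bounding such exponents as an approach to the Kakeya conjecture.

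### Previous results

Ruzsa showed that $\sigma(0,1,\infty)\ge\log 27/\log(27/4)\approx1.726$ (see [8]). Lemm [8] writes $\neg SD(R;\alpha)$ when some $G$ as above has ratio $\alpha$. His main theorem states that $\neg SD(0,1,\infty;\alpha)$ holds for some $\alpha>1.77898$. Equivalently,

$$\sigma(0,1,\infty)>1.77898 .$$

He also proved that $\sigma(0,1,2,\infty)>1.61226$.

Using AlphaEvolve, Georgiev, Gómez-Serrano, Tao and Wagner [4, Problem 6.30] improved the first bound in the eighth decimal place and the second to $1.668$. The first bound is still listed as the record in the late 2026 preprint [3]. For the second, I recall online reports of computer searches reaching about $1.6747$, which I have not verified.

In the other direction, Katz and Tao [6] proved the upper bounds $11/6$ and $7/4$. Following work of Tomar, the preprint [3] lowers $11/6$ to $1.8263\ldots$.

### What is new

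**Theorem 1.** $\ \sigma(0,1,\infty)\ge\log_4 12=1.7924\ldots$

**Theorem 2.** $\ \sigma(0,1,2,\infty)\ge\log_{10}50=1.6989\ldots$

These contain both of Lemm's theorems. Since $3^7=2187>2048=2^{11}$, we have

$$\log_4 12=1+\tfrac12\log_2 3>\tfrac{25}{14}>1.78 .$$

Similarly, $50^3>10^5$ gives $\log_{10}50>5/3$. To my knowledge, both theorems improve on all earlier lower bounds.

Lemm's proof first converts probability measures into sets, using rational approximation, multinomial counts and Stirling's formula. It then needs a seven-point measure found by nonlinear numerical optimisation, whose entropies must be evaluated to about six decimal places. The examples in [4] are also measures found by computer.

The proof of Theorem 1 consists of one averaging lemma (§2) and the volume of a cone (§3). The only numerical work needed to recover Lemm's theorem is the comparison displayed above. The counterexamples are obtained by averaging, rather than listed point by point.

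### Sources of the ideas

Hashing linearly and then deleting collisions is familiar from Coppersmith and Winograd [2]. Green and Wolf [5] use a random homomorphism to a torus in a similar way. The factor $(\sqrt3/2)^n$ is well known in lattice sieving [9]; see also [7] for additive statistics of random lattices. Gaussian-shaped examples for the present problem appear in [4] and [10], and a high-dimensional ball plays a similar role here.

We use no result from these papers. Apart from elementary probability, we need only the convergence of Riemann sums, in the following form. If $\Omega\subset\mathbb R^k$ is bounded with boundary of measure zero, and $\Lambda+c$ is a fixed coset of a full-rank lattice, then

$$
|t\Omega\cap(\Lambda+c)|=\Big(\frac{\operatorname{vol}\Omega}{\operatorname{covol}\Lambda}+o(1)\Big)t^k\qquad(t\to\infty).\tag{1}
$$

## 2. Random thinning

The following lemma lets us work with sets on which $x-y$ is not injective.

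**Lemma.** *Let $\sigma=\sigma(R)$ and $1\le K\le N$. Let $G\subset\mathbb Z^n\times\mathbb Z^n$ satisfy $|\pi_r(G)|\le N$ for all $r\in R$, and suppose that each value of $x-y$ occurs at most $K$ times on $G$. Then*

$$\frac{|G|}{N^2}\le256\Big(\frac KN\Big)^{2-\sigma}.$$

*Proof.* Put $\mathbb T=\mathbb R/\mathbb Z$ and $\delta=1/(4K)$. Choose $\theta\in\mathbb T^n$ and $a,b\in\mathbb T$ independently and uniformly. Note that $\theta\cdot w$ is uniform on $\mathbb T$ for every nonzero $w\in\mathbb Z^n$. Call $(x,y)\in G$ *selected* if

$$\theta\cdot x+a\in[0,\delta)\quad\text{and}\quad\theta\cdot y+b\in[0,\delta).$$

Let $G'$ be the set of selected pairs that share their difference with no other selected pair, and let $M=\max_{r\in R}|\pi_r(G')|$.

The map $\pi_{-1}$ is injective on $G'$. The group $\mathbb Z^n$ embeds in $\mathbb R$, by sending a basis to rationally independent numbers. So the definition of $\sigma$ gives

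$$|G'|\le M^\sigma,\tag{2}$$

which also holds trivially when $|G'|\le1$. We estimate the expectation of each side.

*Many pairs survive.* Fix $(x,y)\in G$. Given any $\theta$, this pair is selected with probability $\delta^2$. Any other pair $(x',y')$ with the same difference has $x'\ne x$. Both can be selected only if $\theta\cdot(x-x')\in(-\delta,\delta)$, an event of probability $2\delta$ that depends only on $\theta$. Hence

$$\mathbb E|G'|\ge\delta^2(1-2\delta K)\,|G|=\frac{|G|}{32K^2}.$$

*The projections shrink.* Fix $r\in R$. A point $z\in\pi_r(G)$ can lie in $\pi_r(G')$ only if

$$\theta\cdot z+\pi_r(a,b)\in[0,3\delta).$$

Each of these events has probability $3\delta$. They are pairwise independent, because $\pi_r(a,b)$ is uniform and independent of $\theta$, and $\theta\cdot(z-z')$ is uniform for $z\neq z'$. Thus

$$\mathbb E|\pi_r(G')|^2\le3\delta N+(3\delta N)^2\le2(N/K)^2.$$

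Summing over at most four slopes gives $\mathbb EM^2\le8(N/K)^2$.

Since $\sigma\le2$, inequality (2) and Jensen's inequality now give

$$\frac{|G|}{32K^2}\le\mathbb EM^\sigma\le(\mathbb EM^2)^{\sigma/2}\le8(N/K)^\sigma.\qquad\blacksquare$$

## 3. Proof of Theorem 1

Let $\sigma=\sigma(0,1,\infty)$ and fix $n\ge2$. Let $B$ be the closed unit ball of $\mathbb R^n$, and let $\omega_n$ be its volume. Put

$$A=\mathbb Z^n\cap tB,\qquad G=\{(x,y):\ x,\ y,\ x+y\in A\}.$$

All three projections of $G$ lie in $A$, so we may take $N=|A|$. The difference $x-y$ determines $x+y$ modulo $2$, and the sum and difference together determine the pair. So we may take $K$ to be the largest number of points of $A$ in a coset of $2\mathbb Z^n$.

Let $t\to\infty$. By (1),

$$\frac KN\to2^{-n},\qquad \frac{|G|}{N^2}\to\rho_n:=\frac{\operatorname{vol}\{(x,y):x,\ y,\ x+y\in B\}}{\omega_n^2}.$$

The Lemma therefore gives

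$$\rho_n\le256\cdot2^{n(\sigma-2)}.\tag{3}$$

To bound $\rho_n$ from below, fix $x\in B$ and write $x=\|x\|e$ with $e$ a unit vector. After translation by $x/2$, the set $\{y\in B:x+y\in B\}$ becomes

$$\{z:\ \|z-x/2\|\le1,\ \|z+x/2\|\le1\}.$$

This convex set contains the two points $\pm e/2$. By Pythagoras, it also contains the disc $\{z\perp e:\|z\|\le\sqrt3/2\}$. It therefore contains the double cone that they span, whose volume is $\frac1n\omega_{n-1}(\sqrt3/2)^{n-1}$. Enclosing $B$ in a cylinder shows that $\omega_n\le2\omega_{n-1}$. Hence

$$\rho_n\ge\frac1{2n}\Big(\frac{\sqrt3}2\Big)^{n-1}.\tag{4}$$

Combine (3) and (4), take $n$-th roots, and let $n\to\infty$. This gives $2^{\sigma-2}\ge\sqrt3/2$, that is, $4^\sigma\ge12$. $\blacksquare$

## 4. Proof of Theorem 2

Let $\sigma=\sigma(0,1,2,\infty)$. Fix an even $n$ and put

$$\varepsilon=\frac2{\sqrt n},\qquad\Omega=\{(u,v)\in B\times B:\ |u\cdot v|\le\varepsilon\}.$$

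For independent uniform $u,v\in B$, symmetry gives $\mathbb E(u\cdot v)^2=n(\mathbb Eu_1^2)^2\le1/n$. By Chebyshev's inequality, $\operatorname{vol}\Omega\ge\frac34\omega_n^2$. For $(u,v)\in\Omega$ and real $p,q$ we have

$$\|pu+qv\|^2\le p^2+q^2+2|pq|\varepsilon\le(1+\varepsilon)(p^2+q^2).\tag{5}$$

Let $L=(2\mathbb Z)^{n/2}\times\mathbb Z^{n/2}$. This lattice contains $2\mathbb Z^n$ and has covolume $2^{n/2}$. Define

$$G=\{(x,y)\in L\times\mathbb Z^n:\ (x+y,\,y)\in t\Omega\}.$$

Put $T=t\sqrt{1+\varepsilon}$ and $V=\omega_nT^n$, so that $V\le e^{\sqrt n}\omega_nt^n$. Write $u=x+y$ and $v=y$. We apply (1) and (5) as $t\to\infty$ with $n$ fixed.

*Size.* The map $(x,y)\mapsto(u,v)$ preserves volume, so

$$|G|=(1+o(1))\,2^{-n/2}\,t^{2n}\operatorname{vol}\Omega\ \ge\ \big(\tfrac34-o(1)\big)\,2^{-n/2}e^{-2\sqrt n}\,V^2.$$

*Projections.* The vectors $y=v$ and $x+y=u$ lie in $\mathbb Z^n\cap TB$. The vectors $x=u-v$ and $x+2y=u+v$ lie in $L\cap\sqrt2\,TB$. Each of these two sets has $(1+o(1))V$ points.

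*Differences.* Fix $d=x-y$. The vector $2u+v=5x-3d$ then determines the pair, and it lies in $(5L-3d)\cap\sqrt5\,TB$. This set has

$$(1+o(1))\frac{5^{n/2}\,V}{5^n\,2^{n/2}}=(1+o(1))\,10^{-n/2}\,V$$

points. The estimate is uniform in $d$, because $5L$ has only finitely many cosets in $\mathbb Z^n$.

For large $t$, the Lemma therefore applies with $N=2V$ and $K=2\cdot10^{-n/2}V$. Letting $t\to\infty$ gives

$$\tfrac3{16}\,2^{-n/2}e^{-2\sqrt n}\le256\cdot10^{(\sigma-2)n/2}.$$

Raise both sides to the power $2/n$ and let $n\to\infty$. This gives $10^{\sigma-2}\ge1/2$, that is, $10^\sigma\ge50$. $\blacksquare$
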